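\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}

\def\IQ{\mathbb Q}
\def\IC{\mathbb C}
\def\IP{\mathbb P}
\def\Qbar{\overline{\IQ}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\disc}{disc}

\title[Height lower bounds in abelian extensions of varying number fields]
{Height lower bounds for elements of abelian extensions of varying number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G50, 11R04, 11R20, 11R29}
\keywords{Weil height, Northcott property, root discriminant, abelian extensions}

\begin{document}

\begin{abstract}
By Silverman's inequality, a number of degree $n$ and bounded Weil height generates a field whose root discriminant is at most exponential in $n$. We show that the root discriminant is at most \emph{polynomial} in $n$ if the number is abelian over a field of bounded degree. The bound is uniform in the ground field, needs no hypothesis on exponent or ramification, and has the correct order of growth. In particular, the conductor of a cyclotomic number of bounded height is bounded by a power of its degree. We deduce that an abelian extension with finite ramification indices $e_p=p^{o(1)}$ has the Northcott property. We also deduce that the finiteness theorem of Bombieri and Zannier is uniform in the ground field, unconditionally for $\ell$-extensions and in general under the torsion conjecture for class groups. Finally, for any $\omega(X)\to\infty$ we construct a field with the Northcott property that contains at least $X/\omega(X)$ of the cubic fields of discriminant up to $X$. We do not decide whether the compositum of all cubic fields has the Northcott property.
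\end{abstract}

\maketitle

\section{Introduction}
All algebraic numbers are taken in $\IC$. For a place $v$ of a number field $K$, let $|\cdot|_v$ extend a standard absolute value of $\IQ$, and put $d_v=[K_v:\IQ_v]$. The absolute Weil height of $\alpha\in K$ and its logarithm are
\[
H(\alpha)=\prod_v\max\{1,|\alpha|_v\}^{d_v/[K:\IQ]},\qquad h(\alpha)=\log H(\alpha).
\]
Their basic properties can be found in \cite[Chapter 1]{BG}.

Two kinds of lower bound are known in abelian extensions. The first keeps the height away from zero. Amoroso and Dvornicich \cite{AmDv} proved that $h(\alpha)\geq(\log 5)/12$ for every $\alpha\in\IQ^{ab}$ of positive height. Amoroso and Zannier \cite{AmZa} obtained such a gap in the maximal abelian extension $F^{ab}$ of any number field $F$, with a constant depending only on $[F:\IQ]$. The second kind makes the height tend to infinity.

\begin{definition}[Bombieri, Zannier \cite{BoZa}]
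A subset of $\Qbar$ has the \emph{Northcott property}, abbreviated (N), if each of its subsets of bounded height is finite.
\end{definition}

Northcott's theorem gives (N) for sets of bounded degree. Bombieri and Zannier proved (N) for every abelian extension of finite exponent of a fixed number field. Writing $\IQ^{(d)}$ for the compositum of the number fields of degree at most $d$, they raised the following problem.

\begin{question}[Bombieri, Zannier \cite{BoZa}]\label{q:BZ}
Does $\IQ^{(d)}$ have (N) for $d\geq 3$?
\end{question}

Widmer \cite{Wi11,Wi23} gave criteria for (N) in terms of relative discriminants. Man, Technau, Widmer and Yatsyna \cite{MTWY} proved (N) for a composite ring of maximal orders whose field of fractions is $\IQ^{(3)}$. Kala \cite{Kala} reduced Question \ref{q:BZ} to bounding the primes that ramify in fields generated by elements of bounded height. A positive answer was announced in the preprint \cite{Cas}, but the later papers \cite{MTWY,Kala} treat the question as open, and we make no use of that announcement.

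We do not settle Question \ref{q:BZ}. Our main result is a bound of the second kind which, like that of Amoroso and Zannier, holds in all of $F^{ab}$ and depends on $F$ only through its degree. We use the following notation.

\begin{definition}
\begin{itemize}
\item[(a)] For number fields $E\subseteq M$ with relative discriminant $\Delta_{M/E}$, we put
\[
\rd(M)=|\Delta_M|^{1/[M:\IQ]},\qquad
\rd(M/E)=N_{E/\IQ}(\Delta_{M/E})^{1/[M:\IQ]}=\rd(M)/\rd(E).
\]
\item[(b)] $M_\alpha$ is the Galois closure of $\IQ(\alpha)$ over $\IQ$.
\item[(c)] For a number field $F$, we write $F^{[m]}$ for its maximal abelian extension of exponent dividing $m$, and $\Cl_F[m]$ for the $m$-torsion of its class group.
\end{itemize}
\end{definition}

The standard link between heights and discriminants is Silverman's inequality \cite[Theorem 2]{Sil}. If $M=E(\alpha)$ has degree $n$ over $E$, it gives
\begin{equation}\label{eq:Sil}
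\rd(M/E)\leq n\,H(\alpha)^{2(n-1)}.
\end{equation}
For bounded height the right side is exponential in $n$. In abelian extensions it can be replaced by a power of $n$.

\begin{theorem}\label{thm:main}
Let $F$ be a number field of degree $d$, and let $\alpha\in F^{ab}$ have degree $n\geq 2$ over $\IQ$. Then, with $c=7\cdot d!$,
\[
\rd(\IQ(\alpha))\leq n^{(2H(\alpha))^{c}},
\qquad\text{that is,}\qquad
H(\alpha)\geq\frac12\left(\frac{\log\rd(\IQ(\alpha))}{\log n}\right)^{1/c}.
\]
\end{theorem}

The ground field may vary with $\alpha$, and the left side includes any ramification that $\IQ(\alpha)$ shares with $F$. So the theorem has content even if $F(\alpha)/F$ is unramified. It follows from a relative statement.

\begin{theorem}\label{thm:rel}
Let $\alpha\in\Qbar$, put $M=M_\alpha$ and $H=H(\alpha)$, and suppose that $\Gal(M/\IQ)$ has an abelian subgroup of index $a$. Then every subfield $E$ of $M$ satisfies
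\[
\rd(M/E)\leq[M:E]^{\kappa},\qquad\text{where}\quad
\kappa=1+14a^2(2H^2)^{2a}\log H\leq(2H)^{6a}.
\]
\end{theorem}

Equality holds for $E=\IQ$ and $\alpha$ a root of unity of $2$-power order. Hence the denominator $\log n$ in Theorem \ref{thm:main} cannot be replaced by a function of smaller order. We do not claim that the dependence on $H$ is optimal.

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:rel}]
Let $\widetilde F$ be the Galois closure of $F$, and let $M=M_\alpha$. Every conjugate of $\alpha$ is abelian over $\widetilde F$. Therefore $A=\Gal(M/M\cap\widetilde F)$ is an abelian subgroup of $\Gal(M/\IQ)$ of index $a\leq d!$. It has at most $a$ orbits on the conjugates of $\alpha$. A transitive abelian permutation group is regular, so $|A|\leq n^a$ and $[M:\IQ]\leq an^a\leq n^{2a}$. Theorem \ref{thm:rel} with $E=\IQ$ now gives
\[
\log\rd(\IQ(\alpha))\leq\log\rd(M)\leq 2a(2H)^{6a}\log n\leq(2H)^{7a}\log n.\qedhere
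\]
\end{proof}

To compare this with \eqref{eq:Sil}, let $\alpha\in\IQ^{ab}$ have degree $n$, and let $f$ be the conductor of $\IQ(\alpha)$. For each prime $p$, at least half of the characters of $\IQ(\alpha)$ have conductor with the same $p$-part as $f$. Thus $f\leq\rd(\IQ(\alpha))^2$ by the conductor--discriminant formula. Silverman's inequality yields $f\leq n^2H(\alpha)^{4(n-1)}$, while Theorem \ref{thm:rel} yields
\[
f\leq n^{128\,H(\alpha)^6}.
\]
For cyclotomic integers whose conjugates are all bounded, Loxton's theorem \cite{Lox} gives a much more precise description. A bound on the Weil height, however, allows denominators and a few very large conjugates.

Here is the idea of the proof. Inequality \eqref{eq:Sil} comes from the basis $1,\alpha,\dots,\alpha^{n-1}$, whose logarithmic height is $(n-1)h(\alpha)$. We use instead monomials in $O(\log n)$ conjugates of $\alpha$, of bounded degree in each. The problem is to show that they span the field. When the automorphisms commute, the product formula shows that any two of them are well separated on a positive proportion of the conjugates, all at one complex place. After a random choice of conjugates, the rows of the matrix of monomials are then almost orthogonal, so the monomials span a positive proportion of the field. The linear Kneser theorem of Hou, Leung and Xiang \cite{HLX} supplies the rest.

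Our first application relaxes the finite exponent in the theorem of Bombieri and Zannier.

\begin{corollary}\label{cor:ram}
Let $L$ be an abelian extension of a number field $K$. For a rational prime $p$, let $e_p$ be the largest ramification index in $L/K$ of a prime above $p$. If every $e_p$ is finite and $\log e_p/\log p\to0$ as $p\to\infty$, then $L$ has (N).
\end{corollary}

Finite exponent implies that the $e_p$ are bounded, and the same argument with \eqref{eq:Sil} would need $e_p=o(\log p)$. Some restriction is necessary, since the field generated by the roots of unity of prime order has $e_p=p-1$.

The second application lets the ground field vary.

\begin{corollary}\label{cor:unif}
Let $d,m\geq1$. Let $\mathcal F$ be a set of Galois extensions of $\IQ$ of degree at most $d$ which contains all Galois subextensions of its members. Suppose that
\begin{equation}\label{eq:tors}
\log|\Cl_F[m]|=o(\log|\Delta_F|)\qquad(F\in\mathcal F,\ |\Delta_F|\to\infty).
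\end{equation}
Then $\bigcup_{F\in\mathcal F}F^{[m]}$ has (N).
\end{corollary}

The torsion conjecture for class groups (see \cite{PTW}) predicts that \eqref{eq:tors} always holds. It is a theorem when $m$ and the degrees $[F:\IQ]$ are powers of one prime $\ell$; see Kl\"uners and Wang \cite{KW}. In that case Corollary \ref{cor:unif} is unconditional. For example, only finitely many numbers of bounded height have the form
\[
\sum_{i=1}^k\sqrt{a_i+b_i\sqrt D}\qquad(k\geq1,\ \ a_i,b_i,D\in\IQ),
\]
where both $k$ and $D$ are free to vary.

We now return to $\IQ^{(3)}$. Let $P_j$ be the $\IQ$-vector space spanned by all products of $j$ algebraic numbers of degree at most $3$. Then $P_1\subseteq P_2\subseteq\cdots$, and the union of these spaces is $\IQ^{(3)}$.

\begin{corollary}\label{cor:filt}
Assume that \eqref{eq:tors} holds for $m=3$ and the quadratic fields. Then $P_j$ has (N) for every $j$.
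\end{corollary}

Unlike the ring in \cite{MTWY}, the space $P_j$ contains every cubic field and admits arbitrary denominators. On the other hand, it limits the length of the products. Our method gives nothing once the degree of $M_\alpha$ exceeds its root discriminant, and this is why it stops short of $\IQ^{(3)}$ itself.

Finally, we consider the question of how large a subfield of $\IQ^{(3)}$ with (N) can be \cite[Question 2]{MTWY}. Let $N_L(X)$ count the cubic fields $K\subset L$ with $|\Delta_K|\leq X$. The number of all such cubic fields has order $X$, and \cite{MTWY} constructs a field $L$ with (N) and $N_L(X)\gg X/\log X$. One can come arbitrarily close to a positive proportion. Let $\IQ^{(3)}_{ab}$ be the maximal abelian subfield of $\IQ^{(3)}$.

\begin{proposition}\label{prop:size}
Let $\omega$ be any positive function with $\omega(X)\to\infty$. There is a Galois extension $L/\IQ$ with (N) such that $\IQ^{(3)}_{ab}\subset L\subset\IQ^{(3)}$ and $N_L(X)\geq X/\omega(X)$ for all large $X$.
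\end{proposition}

The proof is independent of Theorem \ref{thm:rel}. It rests on a variant of the local criterion of Bombieri and Zannier, which we prove in Section \ref{sec:local}.

\section{Proof of Theorem \ref{thm:rel}}

The first lemma is the familiar argument behind \eqref{eq:Sil}, applied to a general monomial basis; compare \cite{Sil,RT}.

\begin{lemma}\label{lem:disc}
Let $M/E$ be an extension of number fields of degree $m$, and let $\beta_1,\dots,\beta_k\in M$ have height at most $H$. Suppose that the monomials in $\beta_1,\dots,\beta_k$ of degree at most $j$ in each variable span $M$ over $E$. Then $\rd(M/E)\leq mH^{2jk}$.
\end{lemma}

\begin{proof}
Choose a basis $\xi_1,\dots,\xi_m$ among these monomials, and let $\Theta=\disc_{M/E}(\xi_1,\dots,\xi_m)\in E^\times$. For a place $w$ of $M$ put
\[
\mu_w=\max_l|\xi_l|_w\leq\prod_{i=1}^k\max\{1,|\beta_i|_w\}^j .
\]
If $v$ is an archimedean place of $E$, Hadamard's inequality gives
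$|\Theta|_v^{d_v}\leq m^{md_v}\prod_{w\mid v}\mu_w^{2d_w}$.

If $v$ is finite, choose $\lambda\in M\otimes_EE_v=\prod_{w\mid v}M_w$ with $|\lambda|_w=\mu_w$ for all $w\mid v$. The elements $\xi_l/\lambda$ are integral, so their discriminant $\Theta/N(\lambda)^2$ is divisible by $\Delta_{M/E}$ at $v$. Hence
$|\Theta|_v^{d_v}\leq|\Delta_{M/E}|_v^{d_v}\prod_{w\mid v}\mu_w^{2d_w}$.

The product formula now gives $N_{E/\IQ}(\Delta_{M/E})\leq(mH^{2jk})^{[M:\IQ]}$.
\end{proof}

For $z,z'\in\IC$ define the unit vector $u(z)\in\IC^2$ and the chordal distance by
\[
u(z)=\frac{(1,z)}{\sqrt{1+|z|^2}},\qquad
\delta(z,z')=\frac{|z-z'|}{\sqrt{1+|z|^2}\sqrt{1+|z'|^2}}.
\]
With the standard Hermitian product we have
\begin{equation}\label{eq:chord}
|\langle u(z),u(z')\rangle|^2=1-\delta(z,z')^2,
\end{equation}
and in particular $\delta\leq1$.

For the rest of this section $\alpha,M,H,a$ are as in Theorem \ref{thm:rel}. Put $G=\Gal(M/\IQ)$, let $A\leq G$ be abelian of index $a$, and set
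\[
\theta=a^{-1}(2H^2)^{-2a}\leq\tfrac14 .
\]
Since $M\subset\IC$ is Galois, its complex embeddings are the elements of $G$. The next lemma is the only place where commutativity is used.

\begin{lemma}\label{lem:sep}
For any two distinct $\rho,\rho'\in A$,
\[
\frac1{|G|}\sum_{g\in G}\delta(\rho g\alpha,\rho'g\alpha)^2\geq\theta .
\]
\end{lemma}

\begin{proof}
The conjugates of $\alpha$ generate $M$. So there is $g_0\in G$ such that $\beta=\rho g_0\alpha$ and $\beta'=\rho'g_0\alpha$ are distinct. At each finite place we have $|\beta-\beta'|_w\leq\max\{1,|\beta|_w\}\max\{1,|\beta'|_w\}$, and for $z\in\IC$ we have $1+|z|^2\leq2\max\{1,|z|\}^2$. The product formula for $\beta-\beta'$ therefore gives
\[
\prod_{\tau\in G}\delta(\tau\beta,\tau\beta')\geq(2H^2)^{-|G|}=(2H^2)^{-a|A|}.
\]
All factors are at most $1$, so the same bound holds for the product over $\tau\in A$. By the inequality of arithmetic and geometric means,
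\[
\sum_{\tau\in A}\delta(\tau\beta,\tau\beta')^2\geq|A|\,(2H^2)^{-2a}=\theta|G|.
\]
For $\tau\in A$ we have $\tau\beta=\rho(\tau g_0)\alpha$ and $\tau\beta'=\rho'(\tau g_0)\alpha$. So the last sum consists of the terms with $g\in Ag_0$ of the sum in the lemma.
\end{proof}

We pass from separation to linear independence by the standard rank estimate for a matrix close to the identity (see, e.g., \cite{Alon}).

\begin{lemma}\label{lem:span}
Let $E\subset M$ with $m=[M:E]\geq2$, and let $k_0=\lceil\theta^{-1}\log m\rceil$. There are conjugates $\beta_1,\dots,\beta_{k_0}$ of $\alpha$ such that the products $\prod_{i\in I}\beta_i$, with $I\subseteq\{1,\dots,k_0\}$, span an $E$-vector space of dimension at least $m/(2a)$.
\end{lemma}

\begin{proof}
Let $U=A\cap\Gal(M/E)$, so that $m/a\leq|U|\leq m$. Choose $g_1,\dots,g_{k_0}\in G$ independently and uniformly at random, and put $\beta_i=g_i\alpha$. For $\rho\in U$ consider the unit vector
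\[
u_\rho=u(\rho\beta_1)\otimes\cdots\otimes u(\rho\beta_{k_0}).
\]
If $\rho\neq\rho'$, then by \eqref{eq:chord}, Lemma \ref{lem:sep} and independence, the expectation of $|\langle u_\rho,u_{\rho'}\rangle|^2$ is at most $(1-\theta)^{k_0}\leq1/m$. We may therefore fix the $g_i$ so that
\[
\sum_{\rho,\rho'\in U}|\langle u_\rho,u_{\rho'}\rangle|^2\leq|U|+|U|^2/m\leq2|U|.
\]
The eigenvalues of the Gram matrix of the $u_\rho$ then have sum $|U|$, and the sum of their squares is at most $2|U|$. By Cauchy--Schwarz at least $|U|/2$ of them are non-zero.

Up to non-zero scalars, the $u_\rho$ are the rows of the matrix $\bigl(\rho(\prod_{i\in I}\beta_i)\bigr)_{\rho,I}$. This matrix thus has rank at least $|U|/2\geq m/(2a)$. Since $U$ fixes $E$, every $E$-linear relation among the products is also a relation among its columns.
\end{proof}

For $E$-subspaces $X,Y$ of $M$, let $XY$ be the span of all products $xy$ with $x\in X$, $y\in Y$. We need the following analogue of Kneser's addition theorem.

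\begin{theorem}[Hou, Leung, Xiang \cite{HLX}]\label{thm:HLX}
Let $M/E$ be a finite separable field extension, and let $X,Y$ be non-zero $E$-subspaces of $M$. Let $S$ be the field $\{s\in M: sXY\subseteq XY\}$. Then
\[
\dim_EXY\geq\dim_EX+\dim_EY-\dim_ES.
\]
\end{theorem}

\begin{lemma}\label{lem:growth}
Let $W$ be an $E$-subspace of $M$ with $1\in W$ and $E(W)=M$. Then $W^j=M$ for every integer $j\geq2[M:E]/\dim_EW$.
\end{lemma}

\begin{proof}
Suppose that $i\geq1$ and $W^{i+1}\neq M$, and let $S$ be the stabilizer field of $W^{i+1}$. As $1\in W^{i+1}$, we have $S\neq M$, and hence $W\not\subseteq S$. So $SW$ has dimension at least $2$ over $S$. Theorem \ref{thm:HLX} with $X=W^i$ and $Y=SW$ gives
\[
\dim_EW^{i+1}\geq\dim_EW^i+\dim_ESW-\dim_ES\geq\dim_EW^i+\tfrac12\dim_EW.
\]
Thus $W^j\neq M$ implies $\frac j2\dim_EW\leq\dim_EW^j<[M:E]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
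We may assume $m=[M:E]\geq2$. Start with the $k_0$ conjugates from Lemma \ref{lem:span}, and add at most $\log_2m$ further conjugates so that all of them together generate $M$ over $E$. Their total number is
\[
k\leq\theta^{-1}\log m+1+\log_2m\leq(\theta^{-1}+3)\log m\leq\tfrac74\theta^{-1}\log m.
\]
Let $W$ be the $E$-span of the monomials of degree at most $1$ in each of them. Then $1\in W$, $E(W)=M$ and $\dim_EW\geq m/(2a)$. By Lemma \ref{lem:growth} we have $W^{4a}=M$. Lemma \ref{lem:disc} with $j=4a$ yields
\[
\log\rd(M/E)\leq\log m+8ak\log H\leq(1+14a\theta^{-1}\log H)\log m=\kappa\log m.
\]
Finally, $\kappa\leq15a^24^aH^{4a+1}\leq(2H)^{6a}$, because $15a^2\leq16^a$.
\end{proof}

\section{Proofs of the corollaries}

We first apply Theorem \ref{thm:rel} to one prime at a time.

\begin{lemma}\label{lem:prime}
Let $M=M_\alpha$, and let $F\subseteq M$ be a Galois extension of $\IQ$ of degree $a$ with $M/F$ abelian. If the primes above $p$ have ramification index $e>1$ in $M/F$, then
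\[
\log p\leq2a^2(2H(\alpha))^{6a}\log e.
\]
\end{lemma}

\begin{proof}
The abelian extension $M/F$ has at most $a$ inertia groups above $p$. Let $E$ be the fixed field of the group they generate, so that $[M:E]\leq e^a$. Each prime $\mathfrak P$ of $M$ above $p$ has ramification index $e$ over $E$, and at most $ae$ over $\IQ$. As $\mathfrak P^{e-1}$ divides the different of $M/E$, we get
$\rd(M/E)\geq p^{(e-1)/(ae)}\geq p^{1/(2a)}$.
Now apply Theorem \ref{thm:rel}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ram}]
Let $\widetilde K$ be the Galois closure of $K$, of degree $d$. The Galois closure of $L$ over $\IQ$ is a compositum of at most $d$ conjugates of $L\widetilde K$. It is therefore abelian over $\widetilde K$, with ramification indices at most $e_p^d$ above $p$. So we may assume that $K$ and $L$ are Galois over $\IQ$.

Let $\alpha\in L$ with $H(\alpha)\leq T$, and put $F=M_\alpha\cap K$. Suppose that $p\nmid\Delta_K$ ramifies in $M_\alpha$. Then its ramification index in $M_\alpha/F$ lies between $2$ and $e_p$, and Lemma \ref{lem:prime} gives $\log p\ll_{K,T}\log e_p$. By hypothesis this bounds $p$.

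Hence all these $\alpha$ lie in the maximal subextension $L'/K$ of $L/K$ that is unramified outside a fixed finite set of places. The inertia groups of $L'/K$ are finite, so they generate a finite subgroup. Its fixed field lies in the narrow Hilbert class field of $K$. Thus $L'$ is a number field, and Northcott's theorem applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unif}]
Let $\alpha\in F^{[m]}$ with $F\in\mathcal F$ and $H(\alpha)\leq T$, and let $M=M_\alpha$. Implied constants depend only on $d,m,T$. Since $F^{[m]}/\IQ$ is Galois, it contains $M$. After replacing $F$ by $F\cap M\in\mathcal F$, we may assume $F\subseteq M\subseteq F^{[m]}$.

By local class field theory, each inertia group of $M/F$ is a quotient of the local units modulo $m$-th powers, so it has order at most $m^{d+1}$. Lemma \ref{lem:prime} now bounds the primes that ramify in $M/F$. Consequently the inertia groups, together with those of the archimedean places, generate a subgroup of bounded order. Its fixed field is an everywhere unramified abelian extension of $F$ of exponent dividing $m$. Therefore
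\[
[M:\IQ]\ll|\Cl_F/m\Cl_F|=|\Cl_F[m]|.
\]
Theorem \ref{thm:rel} with $E=\IQ$ gives
\[
\tfrac1d\log|\Delta_F|\leq\log\rd(M)\ll\log[M:\IQ]\ll1+\log|\Cl_F[m]|.
\]
By \eqref{eq:tors} this bounds $|\Delta_F|$, so Hermite's theorem leaves finitely many $F$. Hence $[M:\IQ]$ is bounded, and Northcott's theorem applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:filt}]
Let $\mathcal F$ consist of the composita of at most $j$ quadratic fields. For such a field, the odd part of the class group is the direct sum of the odd parts of the class groups of its quadratic subfields. So the assumption, together with \cite{KW} for the $2$-torsion, gives \eqref{eq:tors} for $\mathcal F$ and $m=6$. By Corollary \ref{cor:unif}, the set $\Omega=\bigcup_{F\in\mathcal F}F^{[6]}$ has (N).

Put $B=\IQ^{(3)}_{ab}$. For a quadratic field $F$, let $L_F$ be the compositum of $B$ and all cubic fields with quadratic resolvent $F$. The group $V_F=\Gal(L_F/B)$ is abelian of exponent dividing $3$, and $\Gal(\IQ^{(3)}/\IQ)$ acts on it by conjugation through the quadratic character of $F$. These characters are distinct, so the $L_F$ are linearly disjoint over $B$, and $\Gal(\IQ^{(3)}/B)=\prod_FV_F$.

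Write $L_F=B\oplus W_F$, where $W_F$ is the kernel of averaging over $V_F$. Then
\[
\IQ^{(3)}=\bigoplus_SW_S,\qquad W_S=\bigotimes_{F\in S}W_F,
\]
where $S$ runs over the finite sets of quadratic fields and the tensor products are over $B$. We have $P_j\subseteq\bigoplus_{|S|\leq j}W_S$, and $W_S\subset\Omega$ whenever $|S|\leq j$.

Let $\alpha=\sum_S\alpha_S\in P_j$ be non-zero with $h(\alpha)\leq T$, and let $S$ be any set that is maximal with $\alpha_S\neq0$. For $F\in S$, no non-zero element of $W_S$ is fixed by $V_F$. So we can successively choose $\sigma_F\in V_F$ such that the operator $\prod_{F\in S}(\sigma_F-1)$ does not kill $\alpha_S$. It kills $W_{S'}$ whenever $S'\not\supseteq S$. Hence
\[
\beta=\prod_{F\in S}(\sigma_F-1)\,\alpha
\]
is a non-zero element of $W_S$, and $h(\beta)\leq2^j(T+\log2)$.

As $\Omega$ has (N), there are finitely many possible $\beta$, and $\beta$ determines $S$. So all our $\alpha$ lie in the compositum of finitely many fields $L_F$. This is an abelian extension of exponent dividing $6$ of a number field, and it has (N) by \cite{BoZa} or by Corollary \ref{cor:ram}.
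\end{proof}

\section{A variation of the local criterion of Bombieri and Zannier}\label{sec:local}

Let $L/\IQ$ be an infinite Galois extension. Bombieri and Zannier \cite[Theorem 2]{BoZa} proved that
\[
\liminf_{\alpha\in L}h(\alpha)\geq\frac12\sum_p\frac{\log p}{e_p(p^{f_p}+1)},
\]
where $p$ runs over the primes of finite local degree in $L$, with ramification index $e_p$ and residue degree $f_p$. Checcoli and Fehm \cite{CF} constructed fields for which the sum diverges. It converges whenever $L\supseteq\IQ^{(2)}$, since then $f_p\geq2$ for all $p$. We remove the residue degree under a condition on conjugacy classes.

\begin{theorem}\label{thm:local}
Let $L/\IQ$ be an infinite Galois extension. Let $\mathcal P$ be a set of primes $p\geq100$ such that, for each $p\in\mathcal P$, the decomposition groups above $p$ generate a finite subgroup of $\Gal(L/\IQ)$. Then
\[
\liminf_{\alpha\in L}h(\alpha)\geq\frac1{200}\sum_{p\in\mathcal P}\frac{\log p}{e_p\,p}.
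\]
In particular, $L$ has (N) if the sum diverges.
\end{theorem}

The proof uses the Frobenius congruence, as in \cite{Dob,AmDv}, inside an interpolation determinant in the style of Laurent \cite{Lau}. As in Roth's method, the gain comes from taking many variables. We begin with a dimension count.

\begin{lemma}\label{lem:RR}
Let $\mathcal K$ be a finitely generated field of transcendence degree $t\geq1$ over $\IQ$, and let $z_1,\dots,z_k\in\mathcal K$. Suppose that $\mathcal K$ has degree at most $D$ over every subfield generated by $t$ algebraically independent $z_i$. Fix a finite set $\mathcal B\subset\mathcal K$ and positive integers $c_1,\dots,c_k$. As $N\to\infty$, the $\IQ$-span of the elements
\[
b\,z_1^{a_1}\cdots z_k^{a_k}\qquad(b\in\mathcal B,\ 0\leq a_i\leq c_iN)
\]
has dimension at most $\bigl(D\prod_i(1+c_i)+o(1)\bigr)N^t$.
\end{lemma}

\begin{proof}
Choose a normal projective model $Y/\IQ$ of $\mathcal K$ on which every $z_i$ is a morphism to $\IP^1$, and let $Q_i$ be the pullback of $\infty$ under $z_i$. The $Q_i$ are nef. The intersection number $Q_{i_1}\cdots Q_{i_t}$ is the degree of the map $(z_{i_1},\dots,z_{i_t}):Y\to(\IP^1)^t$ if this map is dominant, and zero otherwise. So it is at most $D$, and it vanishes when an index is repeated. For $Q=\sum_ic_iQ_i$ we obtain $Q^t/t!\leq D\prod_i(1+c_i)$.

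The span lies in $H^0(Y,NQ+Q_0)$ for a fixed Cartier divisor $Q_0$. By asymptotic Riemann--Roch for nef divisors \cite[Corollary 1.4.41]{Laz}, applied to the components of $Y_\IC$, this space has dimension $(Q^t/t!+o(1))N^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We may assume that $\mathcal P$ is finite. Then the decomposition groups above all $p\in\mathcal P$ generate a finite normal subgroup $\Gamma$ of $G=\Gal(L/\IQ)$. Suppose that $S=\{\alpha\in L:h(\alpha)\leq h_0\}$ is infinite. We must bound $h_0$ from below.

\emph{Step 1: the determinant.} Fix $s$ with $2^s\geq2|\Gamma|$, and let
\[
\mathcal X=\bigl\{(g\gamma\alpha_j)_{\gamma\in\Gamma,\,1\leq j\leq s}\ :\ g\in G,\ \alpha_1,\dots,\alpha_s\in S\bigr\}.
\]
This set is Galois stable, and its projection to the coordinates with $\gamma=1$ is Zariski dense in affine $s$-space. So its Zariski closure has a $\IQ$-irreducible component $Z$ of dimension $t\geq s$, and $\mathcal X\cap Z$ is dense in $Z_{\Qbar}$. Put $\mathcal K=\IQ(Z)$.

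For the coordinate function $y$ of index $(\gamma,j)$ and for $\phi\in\Gamma$, let $y^\phi$ be the coordinate function of index $(\phi\gamma,j)$. Since $\Gamma$ is normal, for every $x\in\mathcal X$ and $\psi\in\Gamma$ there is $\phi\in\Gamma$ such that
\begin{equation}\label{eq:perm}
\psi(y(x))=y^\phi(x)\quad\text{for all coordinate functions }y.
\end{equation}
Indeed, if $x=(g\gamma\alpha_j)$, then $\phi=g^{-1}\psi g$ will do.

Among the transcendence bases of $\mathcal K$ consisting of coordinate functions, choose $y_1,\dots,y_t$ with $D=[\mathcal K:\IQ(y_1,\dots,y_t)]$ \emph{maximal}. Let $\mathcal B$ be a basis of this extension consisting of monomials in the coordinate functions. For a large integer $N$ put $n=100N$. The $r=Dn^t$ functions
\[
b\,y_1^{a_1}\cdots y_t^{a_t}\qquad(b\in\mathcal B,\ 0\leq a_i<n)
\]
are linearly independent over $\IQ$, and hence over $\Qbar$ on $Z_{\Qbar}$. So there are $r$ points of $\mathcal X\cap Z$ at which the matrix of their values has determinant $\Theta\neq0$. We index the rows by the points. All entries lie in a number field $M\subset L$. For a row $x$ and a place $w$ of $M$ put
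\[
\mu_w(x)=\max_{b\in\mathcal B}|b(x)|_w\prod_{i=1}^t\max\{1,|y_i(x)|_w\}^{n-1}.
\]
Then $|\Theta|_w\leq\prod_x\mu_w(x)$ for finite $w$, and $|\Theta|_w\leq r!\prod_x\mu_w(x)$ for archimedean $w$.

\emph{Step 2: the places above $p\in\mathcal P$.} Put $T_p=\lfloor tN/p\rfloor-t$. We claim that for large $N$ and every $w\mid p$,
\begin{equation}\label{eq:gain}
|\Theta|_w\leq p^{-rT_p/(2e_p)}\prod_x\mu_w(x).
\end{equation}
Let $\psi\in\Gamma$ be a Frobenius element at a place of $L$ above $w$. The \emph{type} of a row $x$ consists of a choice of $\phi$ as in \eqref{eq:perm}, together with the set $I=\{i:|y_i(x)|_w>1\}$. There are at most $2^t|\Gamma|$ types. For a given type put
\[
(u_i,v_i)=(y_i,\,y_i^\phi)\ \text{ if }i\notin I,\qquad
(u_i,v_i)=(1/y_i,\,1/y_i^\phi)\ \text{ if }i\in I,
\]
and let $f_i=u_i^p-v_i$. At each row of this type the values of $u_i$ and $v_i$ are $w$-integral, and the Frobenius congruence gives $|f_i(x)|_w\leq p^{-1/e_p}$.

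Divide the row $x$ by $b_x(x)\prod_{i\in I}y_i(x)^{n-1}$, where $b_x\in\mathcal B$ maximizes $|b(x)|_w$. This divisor has absolute value $\mu_w(x)$. The entries become the values of $(b/b_x)u_1^{a'_1}\cdots u_t^{a'_t}$, where $a_i'=a_i$ for $i\notin I$ and $a_i'=n-1-a_i$ for $i\in I$. Write $a'_i=pq_i+l_i$ with $0\leq l_i<p$, expand
\[
\prod_iu_i^{a'_i}=\prod_iu_i^{l_i}(v_i+f_i)^{q_i},
\]
and separate the terms of total degree less than $T_p$ in the $f_i$ from the others. This writes the normalized matrix as $A_1+A_2$, where $A_1$ is $w$-integral and the entries of $A_2$ have absolute value at most $p^{-T_p/e_p}$.

Substitute $f_i=u_i^p-v_i$ in the terms that make up $A_1$. The resulting polynomials have total degree at most $p(T_p+t)\leq tN$ in the $u_i$, and degree at most $n/p\leq N$ in each $v_i$. For each monomial that occurs there are thus positive integers $c_i$ with $\sum_ic_i\leq2t$ such that its degree in $u_i$ is at most $c_iN$. There are $\binom{2t}{t}\leq4^t$ such vectors $(c_i)$, and each satisfies $\prod_i(1+c_i)\leq3^t$.

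By the maximality of $D$, Lemma \ref{lem:RR} applies to $u_1,\dots,u_t,v_1,\dots,v_t$. So, up to the row factors $1/b_x(x)$, the entries of $A_1$ in the rows of one type are values of functions in a space of dimension at most $(4^t3^t2^tD+o(1))N^t$. Summing over the types, we find that for large $N$
\[
\operatorname{rank}A_1\leq\bigl(|\Gamma|\,48^tD+o(1)\bigr)N^t\leq\tfrac12\,100^tDN^t=r/2,
\]
because $2^t\geq2|\Gamma|$. The threshold for $N$ depends neither on the chosen points nor on $w$. Now expand $\det(A_1+A_2)$ by multilinearity in the columns. Every non-zero term takes at least $r/2$ columns from $A_2$. This proves \eqref{eq:gain}.

\emph{Step 3: the product formula.} The coordinates of each row $x$ have logarithmic height at most $h_0$. Hence
\[
\sum_w\frac{d_w}{[M:\IQ]}\log\mu_w(x)\leq tnh_0+O(1),
\]
with an implied constant independent of $N$ and $x$. We apply the product formula to $\Theta$ and divide by $r$. This gives
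\[
\sum_{p\in\mathcal P}\frac{T_p\log p}{2e_p}\leq100\,tNh_0+\log r+O(1).
\]
As $\log r=O(\log N)$, the theorem follows on dividing by $100\,tN$ and letting $N\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop:size}}

We use the Davenport--Heilbronn theorem with finitely many local conditions.

\begin{theorem}[{see \cite[Theorem 8]{BST}}]\label{thm:DH}
For $j\geq1$, let $\mathcal C_j(X)$ be the set of cubic fields $K$ with $|\Delta_K|\leq X$ in which the first $j$ primes split completely. There is $c_j>0$ such that $|\mathcal C_j(X)|\sim c_jX$ as $X\to\infty$.
\end{theorem}

Since $\omega(X)\to\infty$, we can choose $X_1<X_2<\cdots$ tending to infinity such that $|\mathcal C_j(X)|\geq X/\omega(X)$ for all $X\geq X_j$. Let $L$ be the compositum of $\IQ^{(3)}_{ab}$ and the Galois closures of the fields in
\[
\mathcal C=\bigcup_{j\geq1}\mathcal C_j(X_{j+1}).
\]
If $X_j\leq X\leq X_{j+1}$, then $N_L(X)\geq|\mathcal C_j(X)|\geq X/\omega(X)$.

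It remains to prove (N). The group $\Gal(L/\IQ)$ embeds into the product of $\Gal(\IQ^{(3)}_{ab}/\IQ)$ and the Galois groups of the closures of the fields in $\mathcal C$. Fix a prime $p$. It splits completely in all but finitely many fields of $\mathcal C$. So, outside finitely many factors, every decomposition group above $p$ has trivial image. In the abelian factor these groups all have the same image, and it is finite because it is a quotient of $\IQ_p^\times/(\IQ_p^\times)^6$. Hence the decomposition groups above $p$ generate a finite group.

For $p\geq5$ the inertia groups are cyclic of order dividing $6$, so $e_p\leq6$. Since $\sum_p(\log p)/p$ diverges, Theorem \ref{thm:local} shows that $L$ has (N).\qed

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. \textbf{18} (2009), 3--15.

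\bibitem{AmDv} F.~Amoroso and R.~Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

\bibitem{AmZa} F.~Amoroso and U.~Zannier, \emph{A uniform relative Dobrowolski's lower bound over abelian extensions}, Bull. Lond. Math. Soc. \textbf{42} (2010), 489--498.

\bibitem{BST} M.~Bhargava, A.~Shankar and J.~Tsimerman, \emph{On the Davenport--Heilbronn theorems and second order terms}, Invent. Math. \textbf{193} (2013), 439--499.

\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{BoZa} E.~Bombieri and U.~Zannier, \emph{A note on heights in certain infinite extensions of $\IQ$}, Rend. Mat. Acc. Lincei (9) \textbf{12} (2001), 5--14.

\bibitem{Cas} B.~Castillo, \emph{The Northcott property for composites of number fields of bounded degree}, arXiv:2605.27232.

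\bibitem{CF} S.~Checcoli and A.~Fehm, \emph{On the Northcott property and local degrees}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2403--2414.

\bibitem{Dob} E.~Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem{HLX} X.-D.~Hou, K.~H.~Leung and Q.~Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory \textbf{97} (2002), 1--9.

\bibitem{Kala} S.~Kala, \emph{On the Northcott property for infinite nonabelian extensions}, arXiv:2612.42887.

\bibitem{KW} J.~Kl\"uners and J.~Wang, \emph{$\ell$-torsion bounds for the class group of number fields with an $\ell$-group as Galois group}, Proc. Amer. Math. Soc. \textbf{150} (2022), 2793--2805.

\bibitem{Lau} M.~Laurent, \emph{Linear forms in two logarithms and interpolation determinants}, Acta Arith. \textbf{66} (1994), 181--199.

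\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{Lox} J.~H.~Loxton, \emph{On the maximum modulus of cyclotomic integers}, Acta Arith. \textbf{22} (1972), 69--85.

\bibitem{MTWY} S.~H.~Man, N.~Technau, M.~Widmer and P.~Yatsyna, \emph{Height lower bounds for elements of highly composite rings}, arXiv:2608.11904.

\bibitem{PTW} L.~B.~Pierce, C.~L.~Turnage-Butterbaugh and M.~M.~Wood, \emph{On a conjecture for $\ell$-torsion in class groups of number fields: from the perspective of moments}, Math. Res. Lett. \textbf{28} (2021), 575--621.

\bibitem{RT} D.~Roy and J.~L.~Thunder, \emph{A note on Siegel's lemma over number fields}, Monatsh. Math. \textbf{120} (1995), 307--318.

\bibitem{Sil} J.~H.~Silverman, \emph{Lower bounds for height functions}, Duke Math. J. \textbf{51} (1984), 395--403.

\bibitem{Wi11} M.~Widmer, \emph{On certain infinite extensions of the rationals with Northcott property}, Monatsh. Math. \textbf{162} (2011), 341--353.

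\bibitem{Wi23} M.~Widmer, \emph{On the Northcott property for infinite extensions}, Essent. Number Theory \textbf{2} (2023), 1--14.

\end{thebibliography}

\end{document}
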